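\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\title{A short proof of global strong solvability and relaxation
for the two-dimensional Navier--Stokes--Poisson system
with general bulk viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
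\maketitle

\begin{abstract}
A short proof is given of the theorems of Han and Peng on large strong
solutions, with vacuum, of the two-dimensional repulsive
Navier--Stokes--Poisson system with general bulk viscosity. The torus and
the plane are treated by one argument. The time-independent density bound
is derived from an Osgood inequality for a single functional, which is
closed by an elementary pointwise estimate for the effective flux.
Pressure dissipation and relaxation then follow from the sign of the
electric term. Only linear growth of the viscosity primitive is needed,
so the law $\lambda(\rho)=\rho$ is covered as well.
\end{abstract}

\section{Introduction and main results}

This paper gives a simpler proof of the global existence and relaxation
theorems of Han and Peng~\cite{HP} for the Navier--Stokes--Poisson (NSP)
system
\begin{equation}\label{model}
\begin{cases}
 \rho_t+\diver(\rho u)=0,\\
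 \rho\dot u+\nabla P=\mu\Delta u+\nabla((\mu+\lambda(\rho))\diver u)+\rho E,\\
 E=\nabla\Phi,\qquad \Delta\Phi=\rho-1,\\
 (\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),
\end{cases}
\end{equation}
on $\TT=\R^2/\mathbb Z^2$ or on $\R^2$. The pressure is $P=\rho^\gamma$
with $\gamma>1$, the shear viscosity is a constant $\mu>0$, and
$\dot u=D_tu$ with $D_t=\partial_t+u\cdot\nabla$. On $\TT$ the potential
has mean zero. On $\R^2$, $E$ is the unique curl-free $L^2$ field with
divergence $\rho-1$. We write $\|\cdot\|_p$ for the $L^p$ norm, and
\[
 d=\diver u,\qquad \nabla^\perp=(\partial_2,-\partial_1),\qquad
 \omega=\curl u=\nabla^\perp\cdot u .
\]

Without the electric force, and for $\lambda(\rho)=\rho^\beta$, large
strong solutions were constructed by Vaigant and Kazhikhov~\cite{VK} when
$\beta>3$ and by Huang and Li~\cite{HL,HL2} when $\beta>4/3$. Fan, Jiang,
Li, and L\"u~\cite{FJLL} reached every $\beta>1$ and introduced the
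general coefficients used in~\cite{HP}. The case $\beta=1$ was settled by
Li, Liang, and Ye~\cite{LLY} on $\R^2$ with far-field vacuum, and by Fan,
Huang, and Lei~\cite{FHL} on $\TT$, where their density bound depends on
the time interval. Lei and Song~\cite{LS} treat heat-conducting flows.

For the NSP system, Du and Zhao~\cite{DZ} handle $\beta>4/3$ in bounded
domains with slip conditions, and Wang and Zhang~\cite{WZ} handle general
coefficients in such domains. The periodic and Cauchy problems with
general coefficients are due to Han and Peng~\cite{HP}. We reprove both of
their theorems in full, under a weaker growth assumption.

\subsection{Bulk viscosity}

Let $h(r)=2\mu+\lambda(r)$ and $\theta(r)=\int_1^rh(z)z^{-1}\,\mathrm dz$.
We assume that, for some $\ell\ge1$ and $c_0>0$,
\begin{equation}\label{visc}
 0\le\lambda\in C^1([0,\infty)),\qquad r|\lambda'(r)|\le\ell h(r),\qquad
 \theta(r)\ge c_0r\quad(r\ge2).
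\end{equation}
The hypotheses of~\cite{HP} require in addition that
$\lambda\in C^2((0,\infty))$ and that $\theta(r)\ge cr(\log r)^\kappa$ for
large $r$, with $\kappa>1/2$. Thus \eqref{visc} admits all their
coefficients, monotone or not, together with the range
$0\le\kappa\le1/2$. Integration of the derivative bound gives
\begin{equation}\label{coef}
 h(r)+\theta(r)\le Cr^\ell,\qquad h(r)\le h(1)+\ell\theta(r)\qquad(r\ge1).
\end{equation}
The energy and its dissipation are
\[
 \cH=\int\Bigl(\frac{\rho|u|^2}2
   +\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1}+\frac{|E|^2}2\Bigr),
 \qquad D=\int(hd^2+\mu\omega^2).
\]
Unless otherwise stated, constants $C,c,C_1,\dots$ depend only on
$\mu,\gamma,\ell,c_0$ and on upper bounds for $\max_{[0,2]}\lambda$,
$\|\rho_0\|_\infty$, $\|u_0\|_{H^1}$ and $\cH(0)$. A subscript $p$ allows
dependence on that exponent. On $\TT$, $\cH(0)$ is controlled by the other
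quantities.

\subsection{The periodic problem}

Fix $q>2$. On either domain, a \emph{global strong solution} is a solution
of \eqref{model} with $\rho\ge0$ such that, for all $T<\infty$ and
$1<s<q/(q-1)$,
\begin{equation}\label{class}
\begin{aligned}
 &\rho-1\in C([0,T];H^1\cap W^{1,q}),\qquad \rho_t\in L^\infty(0,T;L^2),\\
 &u\in C((0,T];H^1)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^2)
       \cap L^s(0,T;W^{2,q}),\\
 &\sqrt t\,u\in L^2(0,T;W^{2,q}),\quad \sqrt t\,u_t\in L^2(0,T;H^1),\quad
   \sqrt\rho\,u_t\in L^2(0,T;L^2),\\
 &\rho u,\sqrt\rho\,u\in C([0,T];L^2),\\
 &E\in C([0,T];H^2\cap W^{2,q}),\qquad E_t\in L^\infty(0,T;H^1).
\end{aligned}
\end{equation}

\begin{theorem}[Periodic solutions]\label{thm:T}
Suppose that \eqref{visc} holds, $0\le\rho_0\in W^{1,q}(\TT)$,
$\int\rho_0=1$, and $u_0\in H^1(\TT)$. There is exactly one global strong
solution. It obeys
\begin{equation}\label{uniform}
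 \sup_{t\ge0}\bigl(\|\rho(t)\|_\infty+\|u(t)\|_{H^1}\bigr)\le C.
\end{equation}
With $u_\infty=\int\rho_0u_0$, one has, for $1\le p<\infty$ and $t\ge1$,
\begin{equation}\label{decayT}
 \|\rho(t)-1\|_p+\|u(t)-u_\infty\|_{W^{1,p}}+\|E(t)\|_{W^{1,p}}
 \le C_pe^{-c_pt}.
\end{equation}
\end{theorem}

\subsection{The Cauchy problem}

\begin{theorem}[Solutions on $\R^2$]\label{thm:R}
Suppose that \eqref{visc} holds, $\rho_0\ge0$,
$\rho_0-1\in H^1\cap W^{1,q}\cap\dot H^{-1}(\R^2)$, and
$u_0\in H^1(\R^2)$. There is exactly one global strong solution. It obeys
\eqref{uniform} and
\begin{equation}\label{budget}
 \cH(t)+\int_0^tD=\cH(0),\qquad
 \int_0^\infty\|\sqrt\rho\,(\dot u-E)\|_2^2\,\mathrm dt\le C.
\end{equation}
As $t\to\infty$,
\begin{equation}\label{decayR}
\begin{aligned}
 &\|\rho(t)-1\|_p+\|\nabla u(t)\|_p\to0&&(2\le p<\infty),\\
 &\|u(t)\|_{W^{1,p}}+\|E(t)\|_{W^{1,p}}\to0&&(2<p<\infty).
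\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}[Comparison with the original proof]
In~\cite{HP} the two domains are treated separately, and the pressure must
be shown to be integrable in time before the density can be bounded. On
$\R^2$ this takes density tail estimates, a screened pressure test, a
compactness argument, and a uniqueness theorem for hydrostatic states.
None of these is needed here. We also dispense with the Orlicz and
covariance estimates, the Hardy--BMO bound for the Jacobian, the
interpolation with two large exponents, the separate initial time
interval, and the level-crossing lemma that \cite{HP} takes
from~\cite{FJLL}.
\end{remark}

\begin{remark}[Ideas taken from earlier work]
Transporting $\theta(\rho)$ together with a momentum potential goes back
to~\cite{VK}, and a screened potential appears in~\cite{HP}.
Lemma~\ref{lem:hoff} consists of Hoff's two estimates~\cite{Hoff}, written
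for the modified acceleration $\dot u-E$ of~\cite{DZ,HP}. Bounding the flux
in $L^\infty$ through the second of them, with a logarithmic loss in the
density maximum $R$, is the strategy of~\cite{FJLL}. Moments that grow like
a small power of $R$, and the addition of such a power to the flux energy,
are used in~\cite{LLY}. Control of $\log\log R$ at record times is used
in~\cite{FHL}. Lemma~\ref{lem:point} is a density-weighted variant of the
Brezis--Gallouet inequality~\cite{BG}; compare also~\cite{Des}. The
derivative estimates, construction and uniqueness in
Section~\ref{sec:strong} follow known lines \cite{Ger,HL,FJLL,HP} and are
included for completeness.
\end{remark}

\subsection{Outline of the proof}

There are three steps. First, one density moment is bounded by $R^{o(1)}$.
We truncate at a level so high that the pressure dominates the electric
term pointwise. For superlinear power laws this step can be omitted
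(Remark~\ref{rem:power}).

Second, the two Hoff energies and the density maximum are combined into one
functional $U$, whose growth is governed by the supremum of the flux and
the vorticity. Lemma~\ref{lem:point} turns this into
$U'\le C\zeta U\log(e+U)$ at record times, with $\zeta$ integrable on
$(0,\infty)$. The inequality is valid from $t=0$ because the usual time
weight is replaced by the time integral of the flux energy.

Third, the electric term in the flux energy equals a time derivative minus
$\int(P-1)(\rho-1)$. Once the density is bounded, this gives a Lyapunov
function that yields relaxation on both domains.

Section~\ref{sec:apriori} carries out these steps, and
Section~\ref{sec:strong} deduces the theorems.

\section{A priori estimates}\label{sec:apriori}

In this section $\lambda$ is smooth on $(0,\infty)$ and the solution is
\emph{regular} on $[0,S]$, meaning that $\inf\rho>0$ and
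$(\rho-1,u,E)\in C([0,S];H^4)$. No constant depends on $S$ or $\inf\rho$.
On $\TT$ we have $\int\rho E=0$, so momentum is conserved, and after a
Galilean transformation we may assume $\int\rho u=0$. Put
\[
 a=\dot u-E,\qquad G=hd-(P-1),\qquad g=\|G\|_\infty+\|\omega\|_\infty,
 \qquad Q=\|\rho-1\|_2^2,
\]
\[
 A=\int\Bigl(\frac{G^2}h+\mu\omega^2\Bigr),\qquad Y=\int\rho|a|^2,\qquad
 Z=\int\bigl(h(\diver a)^2+\mu(\curl a)^2\bigr).
\]
The equations give $G,\omega\in C^1_tH^1$ and $a\in C_tH^2\cap C^1_tL^2$,
which justifies the calculations below. They also give
\begin{equation}\label{basic}
 \rho a=\nabla G+\mu\nabla^\perp\omega,\qquad
 D_t\theta(\rho)=1-P-G,\qquad E_t=-\mathbb Q(\rho u),
\end{equation}
where $\mathbb Q$ is the orthogonal projection onto gradients. The letter
$R\ge e^2$ always denotes an upper bound for $\rho$ up to the time
considered.

\subsection{Energy and elliptic estimates}

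We use the Calder\'on--Zygmund div--curl estimates and the
Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
 \|f\|_p\le C\sqrt p\,\|f\|_2^{2/p}\|\nabla f\|_2^{1-2/p},
 \qquad 2\le p<\infty,
\end{equation}
in which $\|f\|_{H^1}$ replaces $\|\nabla f\|_2$ on $\TT$. Testing the
momentum equation by $u$ gives $\cH'+D=0$. Hence, with
$\rho_*=\rho\one_{\{\rho>2\}}$,
\begin{equation}\label{energy}
 \|\sqrt\rho\,u\|_2+\|E\|_2+\int_{\{\rho\le2\}}(\rho-1)^2
 +\int\rho_*^\gamma+\int_0^SD\le C .
\end{equation}
In particular $\int\rho_*$, the measures of $\{\rho>2\}$ and
$\{\rho<1/2\}$, and therefore also $\int\min\{|u|,1\}^2$, are bounded.

\begin{lemma}[Poincar\'e estimates]\label{lem:poinc}
One has
\begin{gather}
 \|u\|_{H^1}^2\le C(1+D),\qquad \|a\|_{H^1}^2\le C(Y+Z),\label{ua}\\
 \|(G,\omega)\|_{H^1}^2\le C(A+RY),\qquad
 \|(G,\omega)\|_2^2\le CR^\ell A,\label{Gw}\\
 \|(|u|-\tau)_+\|_p\le C\sqrt{pD}\,\tau^{-2/p}
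 \qquad(0<\tau\le1,\ 2\le p<\infty).\label{trunc}
\end{gather}
On $\TT$, moreover, $\|u\|_{H^1}^2\le CD$.
\end{lemma}

\begin{proof}
For a fixed large $b\ge2$ and $\Sigma=\{1/2\le\rho\le b\}$,
\begin{equation}\label{poinc}
 \|f\|_2\le C\bigl(\|f\|_{L^2(\Sigma)}+\|\nabla f\|_2\bigr).
\end{equation}
On $\R^2$ this follows from
$\|f\|_{L^2(\Sigma^c)}^2\le|\Sigma^c|^{1/2}\|f\|_4^2
\le C\|f\|_2\|\nabla f\|_2$. On $\TT$ it follows from $|\Sigma|\ge c$,
which holds because $1=\int\rho\le\frac12+b|\Sigma|+Cb^{1-\gamma}$. Now
$1/\rho$ and $h$ are bounded on $\Sigma$, $h\le CR^\ell$ everywhere, and
$\|\nabla G\|_2^2+\mu^2\|\nabla\omega\|_2^2=\|\rho a\|_2^2\le RY$. This
proves \eqref{ua} and \eqref{Gw}.

On $\TT$, zero momentum and the $L^\gamma$ bound for $\rho$ give
$\|\sqrt\rho\,u\|_2\le\|\sqrt\rho\,(u-\int u)\|_2\le C\|\nabla u\|_2$.
So $\|u\|_{H^1}^2\le CD$, and \eqref{GN} gives \eqref{trunc}. On $\R^2$,
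the function $v=(|u|-\tau)_+$ vanishes outside a set of measure
$C\tau^{-2}$. Thus $\|v\|_2^2\le C\tau^{-1}\|v\|_2\|\nabla v\|_2$, and
\eqref{GN} applies again.
\end{proof}

Fix a smooth nonincreasing $\chi$, equal to $1$ near $0$ and to $0$ on
$[1/2,\infty)$. On either domain define
\[
 K_r(x)=\chi(|x|/r)\frac{x}{2\pi|x|^2},\qquad 0<r\le1 .
\]
Then $\curl K_r=0$ and $\diver K_r=\delta_0-\phi_r$, where
$\phi_r=r^{-2}\phi(\cdot/r)$ is a smooth nonnegative mollifier. The
convolution of two vector fields will include the scalar product, and
$(v_1,v_2)^\perp=(v_2,-v_1)$. By \eqref{basic} and the Poisson equation,
\begin{equation}\label{rep}
\begin{gathered}
 G=\phi_r*G+K_r*(\rho a),\qquad
 \omega=\phi_r*\omega+\mu^{-1}K_r^\perp*(\rho a),\\
 E=\phi_r*E+K_r*(\rho-1).
\end{gathered}
\end{equation}
The kernel $K=K_1$ lies in $L^p$ for $1\le p<2$, and
$T_{ij}f=\partial_i(K^j*f)$, with $K^j$ the components of $K$, is a
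Calder\'on--Zygmund operator. The Coifman--Rochberg--Weiss theorem
(\cite{CRW}, \cite[\S3.5]{Gra}) states that
$\|[v,T_{ij}]f\|_p\le C_p\|v\|_{\rm BMO}\|f\|_p$ on $\R^2$ for
$1<p<\infty$. It transfers to $\TT$ by periodic extension, since $K$ has
compact support. As $\|u\|_{\rm BMO}\le C\|\nabla u\|_2$,
\begin{equation}\label{comm}
 \|\mathfrak Cf\|_p\le C_p\sqrt D\,\|f\|_p,\qquad
 \mathfrak Cf:=\sum_{i,j}[u_i,T_{ij}]f_j .
\end{equation}

\subsection{A density moment}

\begin{lemma}[Pressure bound]\label{lem:moment}
If $\rho\le R$ on $[0,S]$, then
$\|P-1\|_2\le\exp(C\sqrt{\log R})$ on $[0,S]$.
\end{lemma}

\begin{proof}
Let $L=\log R$, $k=4\gamma$, $m=k+1$, and $\psi=K*(\rho u)$. The
continuity equation gives $D_t\psi=K*(\rho\dot u)+\mathfrak C(\rho u)$.
By \eqref{basic} and \eqref{rep},
\begin{equation}\label{transport}
 D_t(\theta(\rho)+\psi)=1-P-\phi*G+K*(\rho E)+\mathfrak C(\rho u).
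\end{equation}

\paragraph{The level.}
Let $N_0\ge2$ be large in terms of the data. The constants below do not
depend on it. Since $\theta(r)/\sqrt r\to\infty$, this function attains
its minimum over $[N_0,\infty)$ at some $N$. Put $\Lambda=\theta(N)$.
Minimality, \eqref{visc} and \eqref{coef} give
\begin{equation}\label{level}
 \Lambda\ge c_0N\ge1,\qquad N\le CN_0^{2\ell},\qquad
 r\le N\bigl(1+\theta(r)^2/\Lambda^2\bigr)\quad(r>0).
\end{equation}
Define
\[
 w=(\theta(\rho)+\psi-2\Lambda)_+,\qquad
 X=\Bigl(1+\Lambda^{-k}\int\rho w^k\Bigr)^{1/k},\qquad
 n=1+\|\rho_*\|_m .
\]
Then $X(0)=1$, because $\|\psi(0)\|_\infty\le C\|\rho_0u_0\|_4\le C$.

\paragraph{Moment comparison.}
From $|\rho u|\le(\sqrt2+\sqrt{\rho_*})\sqrt\rho\,|u|$, \eqref{energy} and
Young's convolution inequality, we get $\|\psi\|_2\le C$ and
$\|\psi\|_m\le C\sqrt n$. Where $w>0$, either $\rho>2$ or $\psi>1$. Hence
\begin{equation}\label{support}
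 \|\rho\one_{\{w>0\}}\|_1\le C,\qquad \|\rho\one_{\{w>0\}}\|_m\le Cn .
\end{equation}
Let $\Theta=(\int\rho_*|\theta(\rho)|^k)^{1/k}$. Then
$n^{1+1/k}\le C(1+\Theta)$ by \eqref{visc}. On the other hand,
$\theta(\rho)\le w+2\Lambda+|\psi|$ and H\"older's inequality give
$\Theta\le C\Lambda X+Cn^{1/k+1/2}$. Absorbing the last term, we obtain
\begin{equation}\label{compare}
 n^{1+1/k}+\Theta\le C\Lambda X,\qquad
 \int\rho_*^{2\gamma+1}\le C(NX^2)^{2\gamma},
\end{equation}
where the second bound follows from the first and \eqref{level}.
Interpolation with $\int\rho_*^\gamma\le C$ shows that
$b=1+\|\rho_*\|_{\gamma+1}$ satisfies
\[
 b^2\le C(NX^2)^\beta,\qquad \beta=4\gamma/(\gamma+1)^2<1 .
\]
Put $\alpha=(1-\beta)/(2\beta)$. We work on the maximal initial interval
on which $X\le N^\alpha$, so that $b^2\le CN$. Since $\gamma+1>2$, we have
$|K|*\rho\le Cb$, and \eqref{rep} gives $\|E\|_\infty\le Cb$. Therefore
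\begin{equation}\label{sup}
 |K*(\rho E)|\le CN,\qquad
 |\psi|\le Cb\|u\|_{H^1}\le C\sqrt{N(1+D)} .
\end{equation}
Also $\phi*P\le C$ by \eqref{energy}, and
$|\phi*(hd)|^2\le CD\,\phi*h\le CD(1+\Theta)$ by \eqref{coef}. Thus
\begin{equation}\label{mean}
 |\phi*G|\le C+CD\Lambda X .
\end{equation}

\paragraph{Commutator term.}
Pointwise,
\[
 \rho|u|\le\bigl[\rho_*(|u|-1/R)_++2(|u|-1)_+\bigr]
   +\bigl[\one_{\{\rho>2\}}+2\min\{|u|,1\}\bigr].
\]
Split $\rho u=f^1+f^2$ with $|f^1|$ and $|f^2|$ bounded by the two
brackets. Then $\|f^2\|_{2m}\le C$. Since $\rho_*\le e\rho_*^{1-1/L}$,
H\"older's inequality and \eqref{trunc} give
\[
 \|f^1\|_m\le en\|(|u|-1/R)_+\|_{mL}+C\sqrt D\le Cn\sqrt{LD}.
\]
So $F=|\mathfrak Cf^1|+|\mathfrak Cf^2|^2$ satisfies, by \eqref{comm},
\begin{equation}\label{F}
 |\mathfrak C(\rho u)|\le1+F,\qquad \|F\|_m\le Cn\sqrt L\,D .
\end{equation}

\paragraph{Absorption.}
By \eqref{transport} and \eqref{sup}--\eqref{F}, on $\{w>0\}$ we have
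\[
 D_tw\le F+CD\Lambda X+(C_1N-P).
\]
If $D\ge1$, then $C_1N\le CD\Lambda$. If $D<1$, then $|\psi|\le\Lambda$ by
\eqref{sup}. In that case $w>0$ forces $\rho>N$, hence $P\ge C_1N$. In both
cases the last parenthesis can be dropped, at the cost of enlarging $C$.
Multiply by $\rho w^{k-1}$ and integrate. H\"older's inequality,
\eqref{support}, \eqref{compare} and \eqref{F} yield
\[
 \Lambda X'\le Cn^{1/k}\|F\|_m+CD\Lambda X\le C\sqrt L\,D\,\Lambda X .
\]
Thus $X\le\exp(C_2\sqrt L)$. Choose $N_0=\exp(C_3\sqrt L)$ with
$C_3>C_2/\alpha$ large. Then $X$ never reaches $N^\alpha$, so the bound
holds on all of $[0,S]$. Finally
$\|P-1\|_2^2\le C+\int\rho_*^{2\gamma+1}$, and \eqref{compare} and
\eqref{level} finish the proof.
\end{proof}

\subsection{Flux and acceleration estimates}

\begin{lemma}[Pointwise flux bound]\label{lem:point}
For every $0<\eps\le1$,
\[
 g^2\le C\bigl(A+RY\log(R/\eps)+\sqrt{\eps AZ}\,\bigr).
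\]
\end{lemma}

\begin{proof}
Let $O$ be a disc of radius $s\le1/2$ centered at $x$, and let $a_O$ be the
mean of $a$ over $O$. The Poincar\'e--Sobolev inequality gives
$\|a-a_O\|_{L^p(O)}\le Cs^{2/p}\sqrt Z$ for $p=2,4$. Consequently
\[
 \int_O\frac{\rho|a-a_O|}{|x-y|}\,\mathrm dy\le CRs\sqrt Z,\qquad
 |a_O|\Bigl(\int_O\rho\Bigr)^{1/2}\le\sqrt Y+Cs\sqrt{RZ}.
\]
Moreover,
\[
 \int_O\frac{\rho}{|x-y|}\,\mathrm dy
 \le\inf_{l>0}\Bigl(2\pi Rl+\frac1l\int_O\rho\Bigr)
 \le C\Bigl(R\int_O\rho\Bigr)^{1/2}.
\]
Together these give
$\int_O\rho|a||x-y|^{-1}\mathrm dy\le C\sqrt{RY}+CRs\sqrt Z$, however
small the mass of $O$ may be.

Use \eqref{rep} and take $s=\tau r/2$ with $0<\tau<1$. By Cauchy--Schwarz,
the annulus $s<|x-y|<r/2$ contributes at most $C\sqrt{RY\log(1/\tau)}$.
Hence, with $\Gamma=\|(G,\omega)\|_2$,
\[
 g\le C\bigl(\Gamma/r+\sqrt{RY\log(e/\tau)}+R\tau r\sqrt Z\,\bigr).
\]
Minimizing over $0<r\le1$, we find
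$g^2\le C(\Gamma^2+RY\log(e/\tau)+R\tau\Gamma\sqrt Z)$. Apply the first
bound of \eqref{Gw} to $\Gamma^2$ and the second to the last term. Then
choose $\tau=\sqrt\eps\,R^{-1-\ell/2}$.
\end{proof}

\begin{lemma}[Hoff estimates]\label{lem:hoff}
There is a fixed exponent $\nu_0$ such that
\begin{gather}
 A'+2Y\le2\int G(\rho-1)+C\sqrt{AD}
  +C\int(|G|+|\omega|)\,|\nabla u|\Bigl(|\nabla u|+\frac{|G|}h\Bigr),
  \label{first}\\
 \|\nabla u\|_4^4+\|(G,\omega)\|_4^4\le CR^{\nu_0}(AY+A^2+Q),\label{four}\\
 Y'+Z\le CR^{\nu_0}(AY+A^2+D+Q),\qquad Y^2\le AZ.\label{second}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{basic}, $Y=-\int(G\diver a+\mu\omega\curl a)\le\sqrt{AZ}$.
Taking the divergence and curl of $\dot u=a+E$, we get
\begin{equation}\label{DtG}
\begin{aligned}
 D_tG&=h\diver a+h(\rho-1)-h\,\partial_iu_j\partial_ju_i
        -\rho\lambda'd^2+\gamma Pd,\\
 D_t\omega&=\curl a-\omega d .
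\end{aligned}
\end{equation}
Since $(\int f)'=\int(D_tf+fd)$, it follows that
\begin{align*}
 A'+2Y={}&2\int G(\rho-1)-2\int G\,\partial_iu_j\partial_ju_i
   -\mu\int\omega^2d\\
 &+\int\Bigl[\Bigl(1+\frac{\rho\lambda'}h\Bigr)\frac{G^2d}h
   -\frac{2\rho\lambda'}hGd^2+2\gamma\frac{GPd}h\Bigr].
\end{align*}
Substituting $P=1+hd-G$ and using \eqref{visc} gives \eqref{first}.
The bound \eqref{four} follows from \eqref{GN}, \eqref{Gw}, the div--curl
estimate, $d=(G+P-1)/h$, and $\|P-1\|_4^4\le CR^{4\gamma}Q$.

Next apply $\partial_t+\diver(u\,\cdot\,)$ to each component of the first
equation in \eqref{basic}. The left side becomes $\rho D_ta$. On the right
use
\[
 \partial_t\partial_jf+\diver(u\,\partial_jf)
 =\partial_j(D_tf+fd)-\diver(f\,\partial_ju).
\]
Test by $a$, and insert \eqref{DtG} and $|G|\le h|d|+P+1$. The result is
\[
 \tfrac12Y'+Z\le C\int|\nabla a|
   \bigl(h|\rho-1|+h|\nabla u|^2+(1+P)|\nabla u|\bigr).
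\]
As $\mu\|\nabla a\|_2^2\le Z$, Young's inequality and \eqref{four} give
\eqref{second}, after enlarging $\nu_0$.
\end{proof}

\subsection{Uniform density bound}

\begin{proposition}[Uniform estimates]\label{prop:density}
On $[0,S]$ one has $\|\rho\|_\infty+A+D+\|u\|_{H^1}\le C$.
\end{proposition}

\begin{proof}
Let $M(t)=\|\rho(t)\|_\infty\ge1$ and
$R(t)=\max\{R_0,\max_{[0,t]}M\}$. The number $R_0\ge e^2$ is fixed near
the end of the proof, and no constant before that point depends on it.
Put
\[
 B=R^{(\gamma-1)/2},\qquad \cE=A+B .
\]
Lemma~\ref{lem:moment}, applied on $[0,t]$, gives
\begin{equation}\label{V}
 \int\frac{(P-1)^2}h\le CB,\qquad\text{hence}\qquad
 D\le C\cE,\quad \cE\le2D+CB .
\end{equation}
Splitting at $\rho=2$ and using \eqref{energy}, we have
$\int|G(\rho-1)|\le C(\sqrt A+g)$ and $Q\le CR$. Lemma~\ref{lem:hoff}
therefore yields, for a fixed large $\nu\ge2$,
\begin{equation}\label{two}
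 A'+2Y\le C(1+g)\cE,\qquad Y'+Z\le R^\nu(\cE Y+\cE^2).
\end{equation}

\paragraph{The functional.}
Define
\[
 \sigma(t)=\min\Bigl\{1,\int_0^t\cE\Bigr\},\qquad \eps=\sigma R^{-\nu},
 \qquad \cF=\cE^2+\eps Y,\qquad \cD=\frac{\cE Y+\eps Z}{\cF},
\]
\[
 W=\log(\cF/B^2)\ge0,\qquad U=\theta(M)+W .
\]
The functions $M,R,W,U$ are Lipschitz, and the differential inequalities
below hold almost everywhere. As $R$ is nondecreasing, $\eps'\le\cE$. So
\eqref{two} gives
\[
 2\cE A'+(\eps Y)'+\cE Y+\eps Z\le C(1+g)\cE^2 .
\]
The contribution of $B'$ to $W'$ is $2B'(\cE/\cF-1/B)\le0$. Hence
$W'+\cD\le C(1+g)$.

If $M(t)>1$, the maximum is attained at some point $x$. When $M'(t)$ exists
it equals $\rho_t(t,x)=D_t\rho(t,x)$, so \eqref{basic} gives
$\theta(M)'+M^\gamma\le1+g$. This also holds when $M(t)=1$, because then
$M'(t)=0$. Thus
\begin{equation}\label{U1}
 U'+\cD+M^\gamma\le C(1+g).
\end{equation}

\paragraph{Flux bound.}
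From $Y^2\le\cE Z$ we get $\cE\cD\cF\ge\cE^2Y+\eps Y^2=Y\cF$. Therefore
\[
 Y\le\cE\cD,\qquad \eps Z\le\cD\cF\le\cD\,\cE(\cE+\cD).
\]
Lemma~\ref{lem:point} now gives $g^2\le CR\log(R/\sigma)\,\cE(\cE+\cD)$.
By Young's inequality, the right side of \eqref{U1} is at most
$\frac12\cD+CR\log(R/\sigma)\,\cE$. The choice of $\sigma$ ensures that
$\cE\log(1/\sigma)=\sigma'\log(1/\sigma)$, and this function has integral
at most $1$. Using \eqref{V}, we arrive at
\begin{equation}\label{U2}
 U'+\tfrac12\cD+M^\gamma\le C\zeta R\log R+C_4BR\log R,
\end{equation}
where $\zeta=D+\sigma'\log(1/\sigma)$ satisfies $\int_0^S\zeta\le C$.

\paragraph{Record times.}
We claim that, for $R_0$ large,
\begin{equation}\label{U3}
 U'\le C\zeta R\log R\qquad\text{whenever }U\ge\theta(R).
\end{equation}
This is clear from \eqref{U2} if $D\ge B$ or $\cD\ge2C_4BR\log R$.
Otherwise $\cE\le CB$ and $\eps Y\le R^{-2}\cE\cD\le CB^2$, so $W\le C$.
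Then
\[
 2\mu\log(R/M)\le\theta(R)-\theta(M)\le W\le C,
\]
that is, $M\ge cR$. Since $BR=R^{(\gamma+1)/2}$ and $\gamma>1$, we can fix
$R_0$ so that $M^\gamma\ge C_4BR\log R$ in this case. This proves
\eqref{U3}.

Let $U_*(t)=\max\{\theta(R_0),\max_{[0,t]}U\}$. Since $W\ge0$, we have
$U_*\ge\theta(R)\ge c_0R$. Almost everywhere, either $U_*'=0$, or $U_*=U$
and $U_*'=U'$. Hence
\[
 U_*'\le C\zeta\,U_*\log(e+U_*).
\]
As $\eps(0)=0$ and $A(0)\le C$, we have $U_*(0)\le C$. Integration gives
$U_*\le C$. This bounds $R$ and $W$, hence $A$. The bounds for $D$ and $u$
follow from \eqref{V} and \eqref{ua}.
\end{proof}

\begin{remark}[Power laws]\label{rem:power}
Lemma~\ref{lem:moment} enters only through \eqref{V}, and any $B=R^\eta$
with $0\le\eta<\gamma-1$ would serve. If $h(r)\ge cr^\beta$ with
$\beta>1$, then \eqref{V} with $\eta=(\gamma-\beta)_+$ is immediate from
\eqref{energy}. For such laws the proof needs neither moments nor
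commutators.
\end{remark}

\subsection{Pressure dissipation}

Let $\Psi(r)=r\int_1^rh(z)(z-1)z^{-2}\,\mathrm dz$. On the bounded range of
$\rho$ it is comparable to $r\log r-r+1$, and hence to $(r-1)^2$.

\begin{proposition}[Lyapunov function]\label{prop:lyap}
For suitable $c_1,C_5>0$, the function
$J=A+2\int\Psi(\rho)+c_1\min\{1,t\}Y$ satisfies
\begin{equation}\label{lyap}
 (J+C_5\cH)'+c\bigl(D+Q+Y+\min\{1,t\}Z\bigr)\le0 .
\end{equation}
Consequently
\begin{equation}\label{integrals}
 \sup_{[0,S]}J+\int_0^S\bigl(J+Y+\min\{1,t\}Z\bigr)\,\mathrm dt\le C,
\end{equation}
and $J\le Ce^{-ct}$ on $\TT$. For $t\ge1$ and $2\le p<\infty$,
\begin{equation}\label{Jp}
 \|\rho-1\|_p+\|\nabla u\|_p+\|\nabla E\|_p\le C_pJ^{1/p}.
\end{equation}
\end{proposition}

\begin{proof}
Since $r\Psi'-\Psi=h(r)(r-1)$, the electric term in \eqref{first} is
\[
 \int G(\rho-1)=\int hd\,(\rho-1)-\int(P-1)(\rho-1)
 \le-\Bigl(\int\Psi(\rho)\Bigr)'-Q .
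\]
By Proposition~\ref{prop:density}, $R\le C$, $A\le C$ and $A\le C(D+Q)$.
Lemma~\ref{lem:hoff} and H\"older's inequality then give
\[
 \Bigl(A+2\int\Psi(\rho)\Bigr)'+2Y+2Q\le C\sqrt D\sqrt{D+Q+Y}\le Y+Q+CD
\]
and $Y'+Z\le C(D+Q+Y)$. Together with $\cH'=-D$, these imply \eqref{lyap}
for small $c_1$ and large $C_5$. As $J\le C(D+Q+Y)$, \eqref{integrals}
follows. On $\TT$ we also have $\cH\le C(D+Q)$, so $J+C_5\cH$ decays
exponentially. Finally,
$\|\nabla u\|_p+\|\nabla E\|_p\le
C_p(\|(G,\omega)\|_{H^1}+\|\rho-1\|_p)$ and $\|\rho-1\|_p\le CQ^{1/p}$.
With \eqref{Gw} and $J\le C$, this gives \eqref{Jp}.
\end{proof}

\section{Strong solutions and relaxation}\label{sec:strong}

We return to the original frame on $\TT$. This does not change
$A,D,J,Q,Y,Z$, and $|u_\infty|\le C$.

\subsection{Strong estimates}

We use the Beale--Kato--Majda inequality~\cite{BKM} in the form found
in~\cite{HL,HL2}:
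\begin{equation}\label{BKM}
 \|\nabla u\|_\infty\le C_q(\|d\|_\infty+\|\omega\|_\infty)
   \log(e+\|\nabla^2u\|_q)+C_q(1+\|\nabla u\|_2).
\end{equation}

\begin{lemma}[Finite-time estimates]\label{lem:strong}
For a regular solution on $[0,S]$ with $S\le T$, all norms in
\eqref{class}, as well as $\sup_t t\|u\|_{H^2}^2$, are bounded. Besides the
usual data, the bound depends only on $T,q,s$,
$\|\nabla\rho_0\|_{L^2\cap L^q}$ and local bounds for $\lambda'$.
\end{lemma}

\begin{proof}
In this proof constants have the stated dependence. Let
$f=2+\|\rho a\|_q$. For $0<\vartheta<2/q$, interpolation between $L^2$ and
a large finite exponent, together with \eqref{ua}, gives
$\|\rho a\|_q^2\le CY^\vartheta(Y+Z)^{1-\vartheta}$. So
$\int_0^St^{1-\vartheta}f^2\le C$ by \eqref{integrals}. Taking
$\vartheta>2-2/s$ and applying H\"older's inequality in time, we get
\begin{equation}\label{f}
 \int_0^S(f^s+tf^2)\,\mathrm dt\le C .
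\end{equation}
We have $h\nabla d=\nabla G+(P'(\rho)-\lambda'(\rho)d)\nabla\rho$. Hence
\eqref{basic} and the differentiated continuity equation give, for
$p=2,q$,
\begin{equation}\label{grad}
\begin{aligned}
 \|\nabla^2u\|_p&\le C\|\rho a\|_p+C\|(1+|d|)\nabla\rho\|_p,\\
 (\|\nabla\rho\|_p)'&\le C\|\nabla u\|_\infty\|\nabla\rho\|_p
                      +C\|\nabla^2u\|_p .
\end{aligned}
\end{equation}
Also $\|d\|_\infty+\|\omega\|_\infty\le C(1+g)\le Cf$ by Sobolev's
inequality. With $y=e+\|\nabla\rho\|_q$, \eqref{grad} and \eqref{BKM}
yield
\[
 \|\nabla^2u\|_q\le Cfy,\qquad (\log y)'\le Cf\log f\,\log y .
\]
By \eqref{f} and Gronwall's lemma, $y\le C$, so $\|u\|_{W^{2,q}}\le Cf$.
Next, $\|d\,\nabla\rho\|_2\le C\|d\|_{2q/(q-2)}\le C(1+\sqrt Y)$ by
\eqref{Gw}. Thus \eqref{grad} with $p=2$ gives $\|\nabla\rho\|_2\le C$ and
$\|u\|_{H^2}^2\le C(1+Y)$.

From $u_t=a+E-u\cdot\nabla u$ we now get
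\[
 \|\sqrt\rho\,u_t\|_2^2\le C(1+Y),\qquad
 t\|u_t\|_{H^1}^2\le Ct(1+Z+Y^2)\le C(1+tZ+Y),
\]
and both are integrable by \eqref{integrals}. Finally
$\|\rho_t\|_2+\|E_t\|_{H^1}\le C\|\rho u\|_{H^1}\le C$, and
\begin{equation}\label{field}
 \|E\|_{H^2\cap W^{2,q}}
 \le C\bigl(\|E\|_2+\|\diver E\|_{H^1\cap W^{1,q}}\bigr).
\end{equation}
This accounts for every norm in \eqref{class}.
\end{proof}

\subsection{Positive solutions}

\begin{lemma}[Global regular solutions]\label{lem:regular}
Let $\lambda$ satisfy \eqref{visc} and be smooth on $(0,\infty)$. If
$\inf\rho_0>0$ and $(\rho_0-1,u_0,E_0)\in H^4$, where $E_0$ is a gradient
with $\diver E_0=\rho_0-1$, then there is a regular solution on
$[0,\infty)$.
\end{lemma}

\begin{proof}
Given $v\in L^\infty_tH^4\cap L^2_tH^5$, solve in turn, with the given
initial data, the linear problems
\begin{gather*}
 \rho_t+\diver(\rho v)=0,\qquad E_t=-\mathbb Q(\rho v),\\
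 u_t-\frac\mu\rho\Delta u-\frac{\mu+\lambda}\rho\nabla\diver u
 =\frac{\lambda'(\rho)\diver u-P'(\rho)}\rho\nabla\rho+E-v\cdot\nabla v .
\end{gather*}
Then $E$ remains a gradient with divergence $\rho-1$. Let
$\xi=\|(\rho-1,E)\|_{H^4}$. Let constants now depend on $\lambda$ and on a
bound for $M_1=\|\rho\|_\infty+\|1/\rho\|_\infty+\|\nabla\rho\|_4$.

Apply $\partial^\alpha$, $|\alpha|\le3$, to the last equation and test by
$(1-\Delta)\partial^\alpha u$. The principal part is coercive after writing
$\Delta=\nabla\diver+\nabla^\perp\curl$ and integrating the cross term by
parts. By Moser's product and composition inequalities, the error from this
integration, the commutators, and the term with $\nabla\rho$ contribute at
most
\[
 C\|u\|_{H^5}\bigl(\|\nabla\rho\|_4\|u\|_{W^{4,4}}
     +(1+\|u\|_{W^{2,4}})\,\xi\bigr).
\]
Here $\|u\|_{W^{4,4}}^2\le C\|u\|_{H^4}\|u\|_{H^5}$. The same product
inequalities apply to the first two equations. With an equivalent $H^4$
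norm for $u$, we obtain
\begin{equation}\label{tame}
\begin{aligned}
 \xi'&\le C\bigl(\|v\|_{W^{2,4}}\,\xi+\|v\|_{H^5}\bigr),\\
 (\|u\|_{H^4}^2)'+c\|u\|_{H^5}^2&\le C\bigl(\|u\|_{H^4}^2
  +(1+\|u\|_{W^{2,4}}^2)\,\xi^2+\|v\|_{W^{2,4}}^2\|v\|_{H^4}^2\bigr).
\end{aligned}
\end{equation}
Consider the set where
$\sup\|v\|_{H^4}^2+c\int\|v\|_{H^5}^2\le4\|u_0\|_{H^4}^2+1$. On a short
interval, \eqref{tame} and $\|\rho_t\|_{H^3}\le C(1+\xi)\|v\|_{H^4}$ keep
$\xi$ and $M_1$ below their initial values plus one, and $v\mapsto u$
preserves this set.

Denote differences for two inputs by a tilde. The $L^2$ estimates, with
derivatives of $\tilde\rho$ and $\tilde v$ integrated by parts in the
equation for $\tilde u$, are
\[
 \|(\tilde\rho,\tilde E)(t)\|_2\le C\int_0^t\|\tilde v\|_{H^1},\qquad
 (\|\tilde u\|_2^2)'+c\|\tilde u\|_{H^1}^2
 \le C\|(\tilde u,\tilde v,\tilde\rho,\tilde E)\|_2^2,
\]
where $C$ depends also on the $H^4$ bounds. For short times the map is
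therefore a contraction in $L^\infty_tL^2\cap L^2_tH^1$, and the set is
closed in this space. By linear regularity, the fixed point is a regular
solution.

Suppose that its maximal time $T^*$ is finite. Lemma~\ref{lem:strong} with
$q=4$ bounds $\|\nabla\rho\|_4$, $\int_0^{T^*}\|\nabla u\|_\infty$ and
$\int_0^{T^*}t\|u\|_{W^{2,4}}^2$. The second bound keeps $\rho$ away from
zero, so $M_1$ stays bounded. Then \eqref{tame} with $v=u$ and Gronwall's
lemma bound $\xi+\|u\|_{H^4}$ on $[T^*/2,T^*)$. The solution thus extends
beyond $T^*$, a contradiction.
\end{proof}

\subsection{Vacuum and uniqueness}

\begin{proof}[Proof of Theorems~\ref{thm:T} and~\ref{thm:R}: existence]
For $0<\delta<1$, let $j_\delta\ge0$ be a spatial mollifier and
$k_\delta\ge0$ a mollifier supported in $[0,\delta]$. Put
\[
 \lambda_\delta(r)=\int k_\delta(z)\lambda(re^{-z})\,\mathrm dz,\qquad
 (\rho_{0,\delta}-1,E_{0,\delta})=\frac{j_\delta*(\rho_0-1,E_0)}{1+\delta},
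 \qquad u_{0,\delta}=j_\delta*u_0,
\]
where $E_0=\nabla\Delta^{-1}(\rho_0-1)\in L^2$. The coefficients are smooth
on $(0,\infty)$, converge to $\lambda$ in $C^1_{\rm loc}([0,\infty))$, and
satisfy \eqref{visc} with constants $\ell$ and $e^{-\ell}c_0$. Since
$\rho_{0,\delta}\ge\delta/(1+\delta)$, Lemma~\ref{lem:regular} provides
global regular solutions. The estimates of Section~\ref{sec:apriori} and
Lemma~\ref{lem:strong} hold for them uniformly in $\delta$.

By the Arzel\`a--Ascoli theorem, along a subsequence $(\rho_\delta,E_\delta)$
converges locally uniformly for $t\ge0$, and $u_\delta$ converges in
$C([\tau,T];H^1_{\rm loc})$ for all $0<\tau<T$. Being bounded in
$L^\infty_tH^1$, $u_\delta$ also converges in $L^2(0,T;H^1_{\rm loc})$. The
limit therefore solves the conservative form of \eqref{model}, initial
conditions included. By weak lower semicontinuity it inherits the bounds in
\eqref{class} and \eqref{uniform}, and the integral bound in
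\eqref{budget}.

It remains to check continuity in time. We have $u\in L^1_tW^{1,\infty}$
and $D_t\nabla\rho\in L^1_t(L^2\cap L^q)$. Integration along the flow
gives $\nabla\rho\in C_t(L^2\cap L^q)$. With the bounds on $\rho_t$ and
$E_t$, and \eqref{field} applied to differences, this gives the continuity
of $\rho$ and $E$ in \eqref{class}. That of $u$ for $t>0$ follows from the
bound on $\sqrt t\,u_t$. Next, $(\rho u)_t=\rho u_t+\rho_tu\in L^2_tL^2$,
so $\rho u\in C_tL^2$. As $\eta\downarrow0$, $\rho u/\sqrt{\rho+\eta}$ tends
to $\sqrt\rho\,u$ in $L^2$, uniformly in time, so $\sqrt\rho\,u\in C_tL^2$.
Testing by $u$ gives the energy identity on $[\tau,t]$, and continuity
allows $\tau\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:T} and~\ref{thm:R}: uniqueness]
Let $(\tilde\rho,\tilde u,\tilde E)=(\rho_1-\rho_2,u_1-u_2,E_1-E_2)$ be the
difference of two strong solutions with the same data. Constants may depend
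on their norms on $[0,T]$. We have
\[
 \tilde\rho_t+\diver(\tilde\rho u_2)=-\diver(\rho_1\tilde u),\qquad
 \tilde E_t=-\mathbb Q(\rho_1\tilde u+\tilde\rho u_2).
\]
Since $u_2\in L^1_tW^{1,\infty}$ and $\nabla\rho_1\in L^\infty_tL^q$, it
follows that
\begin{equation}\label{diff}
 \|(\tilde\rho,\tilde E)(t)\|_2^2
 \le C\Bigl(\int_0^t\|\tilde u\|_{H^1}\Bigr)^2
 \le Ct\int_0^t\|\tilde u\|_{H^1}^2 .
\end{equation}
With $a_2=\partial_tu_2+u_2\cdot\nabla u_2-E_2$ and
$\lambda_i=\lambda(\rho_i)$,
\begin{multline*}
 \rho_1(\tilde u_t+u_1\cdot\nabla\tilde u)-\mu\Delta\tilde u
   -\nabla((\mu+\lambda_1)\diver\tilde u)\\
 =-\tilde\rho a_2-\rho_1\tilde u\cdot\nabla u_2+\rho_1\tilde E
   +\nabla\bigl((\lambda_1-\lambda_2)\diver u_2-P_1+P_2\bigr).
\end{multline*}
Test by $\tilde u$, and use \eqref{poinc} for $\rho_1$ together with
\eqref{diff}. For small $c$, the function
$I=\|\sqrt{\rho_1}\,\tilde u\|_2^2+c\int_0^t\|\tilde u\|_{H^1}^2$ satisfies
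\[
 I'\le C\bigl(1+\|\nabla u_2\|_\infty+t\|\nabla u_2\|_\infty^2
        +t\|a_2\|_4^2\bigr)I\qquad(t>0).
\]
The coefficient is integrable on $(0,T)$ by \eqref{class}. Also
$I(0+)=0$, because
$\rho_1\tilde u=\rho_1u_1-\rho_2u_2-\tilde\rho u_2\to0$ in $L^2$ as
$t\downarrow0$. Hence $I\equiv0$, and \eqref{diff} completes the proof.
\end{proof}

\subsection{Large-time behavior}

\begin{proof}[Proof of \eqref{decayT} and \eqref{decayR}]
Let $J_\delta$ be the function of Proposition~\ref{prop:lyap} for the
approximate solutions. By \eqref{lyap}, it is the difference of the
uniformly bounded nonincreasing functions $J_\delta+C_5\cH_\delta$ and
$C_5\cH_\delta$. By Helly's theorem, a subsequence converges pointwise to a
function $J_0$ of bounded variation on $[0,\infty)$. Fatou's lemma and
\eqref{integrals} show that $J_0$ is integrable, so $J_0(t)\to0$. On $\TT$
we even have $J_0\le Ce^{-ct}$. By lower semicontinuity, the limit solution
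satisfies \eqref{Jp} with $J_0$ in place of $J$, for every $t\ge1$.

On $\TT$, $\int\rho(u-u_\infty)=0$ and $\int E=0$, so Poincar\'e's
inequality gives \eqref{decayT}. The case $p<2$ follows from $p=2$. On
$\R^2$, $u$ and $E$ are bounded in $L^2$, so \eqref{GN} gives
\eqref{decayR}.
\end{proof}

\end{document}
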